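# Sharp stability for the planar Gel'fand–Calderón problem at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santacesaria proved that a potential in $W^{m,1}(\mathbb R^2)$ is determined by its Dirichlet-to-Neumann map with $L^\infty$ error $O(|\log\delta|^{-(m-2)})$ if the energy is large in modulus. He conjectured that the exponent is sharp. We prove the estimate at every real energy and for arbitrary complex $L^p$ potentials, $p>1$, assuming smoothness only of their difference. We also prove the conjecture, using real radial potentials. More generally, we find the exact exponent for $L^s$ errors on $W^{m,r}$, $r\le s$, and give matching upper and lower bounds that are uniform in the energy.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded Lipschitz domain with diameter $l$ and inradius $R$. After a translation, $B_R\subset D\subset B_l$, where $B_a=\{|x|<a\}$. Consider
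$$(-\Delta+v_j-E)u_j=0\quad\text{in }D,\qquad E\in\mathbb R,\quad j=1,2. \tag{1}$$
Potentials are complex-valued and extended by zero. Put $w=v_1-v_2$ and
$$\delta=\sup\Big\{\Big|\int_D wu_1u_2\Big| : u_j\text{ solves (1)},\ \|u_j\|_{H^1(D)}\le1\Big\}.$$
By Green's formula, the integral depends only on the Cauchy data of $u_1,u_2$. If the Dirichlet-to-Neumann maps $\Phi_j$ exist, it equals $\langle(\Phi_1-\Phi_2)u_1,u_2\rangle$ [A]. Hence
$$\delta\le C_D\,\delta_*,\qquad \delta_*=\|\Phi_1-\Phi_2\|_{H^{1/2}(\partial D)\to H^{-1/2}(\partial D)},$$
and all our upper bounds also hold with $\delta_*$. We write $L(\varepsilon)=\log(3+\varepsilon^{-1})$.

### Previous results

The estimate $\|w\|_\infty\le CL^{-(m-2)}$, with $L$ evaluated at the data error, is due to Santacesaria. It requires that both potentials be compactly supported and lie in $W^{m,1}$, $m>2$. It is known in three cases:

- $E=0$, for potentials of conductivity type [S1];
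- $E<-E_1$ [S2];
- $E>E_1$ [S3].

Here $E_1$ depends on the size of the potentials. The last two theorems are stated for real potentials, with a remark on complex ones at large $|E|$, and include explicit dependence on $E$. For dimension at least three, see [N, IN2].

For general planar potentials, Bukhgeim's method [B] has given logarithmic estimates with exponents below $1$. See Novikov–Santacesaria [NS], Isaev–Novikov [IN1] and Blåsten–Imanuvilov–Yamamoto [BIY]. Uniqueness for all $L^p$ potentials, $p>1$, was proved recently by Cârstea–Wang [CW] and Feizmohammadi [F].

In the other direction, the examples of Mandache [M] and Isaev [I1] bound the exponent by $m$ for complex $C^m$ potentials, and by a larger multiple of $m$ for real ones. For high energies see [I2, KUW]. In [S3, §1], Santacesaria conjectures that $m-2$ is sharp in $W^{m,1}$ and notes that an example is missing.

### New results

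Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\langle\xi\rangle=1+|\xi|$, $p'=p/(p-1)$, and
$$\Gamma_\rho=(|E|+\rho^2)\exp\Big(l\sqrt{(\rho^2/4-E)_+}\Big).$$

**Theorem 1 (all energies, rough potentials).** Let $1<p<2$ and $\|v_j\|_{L^p(D)}\le N$. Suppose $|\hat w(\xi)|\le M\langle\xi\rangle^{-m}$ for a real $m\ge0$. Then for all $E\in\mathbb R$, $\rho\ge1$, $0\le\gamma\le 1/(4p')$ and $\xi\in\mathbb R^2$,
$$|\hat w(\xi)|\le C\langle\xi\rangle^\gamma\big(\Gamma_\rho\delta+M\rho^{-m-\gamma}\big),\qquad C=C(D,p,N,m). \tag{2}$$
If $m>2$, then
$$\|w\|_\infty\le C\big(\rho^2\Gamma_\rho\delta+M\rho^{2-m}\big). \tag{3}$$

The hypothesis on $\hat w$ holds if $w\in W^{m,1}(\mathbb R^2)$. Taking $\rho$ to be a small multiple of $L(\delta)$ gives $\|w\|_\infty\le C_EL(\delta)^{-(m-2)}$ at every energy.

For $m=0$ the hypothesis is automatic, and (2) gives
$$\|v_1-v_2\|_{H^{-2}(\mathbb R^2)}\le C_E\,L(\delta)^{-1/(4p')}.$$
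This makes the uniqueness theorem of [CW, F] quantitative. Our proof does not use that theorem.

Now fix an integer $m\ge3$, exponents $1\le r\le s\le\infty$, and $N>0$. Set
$$\mathcal V=\{v:\ \operatorname{supp}v\subset\overline D,\ \|v\|_{W^{m,r}(\mathbb R^2)}\le N\},\qquad \alpha=m-\frac2r+\frac2s .$$

**Theorem 2 (Sobolev classes).** For $v_1,v_2\in\mathcal V$, $E\in\mathbb R$ and $\rho\ge1$,
$$\|w\|_{L^s}\le C\big(\rho^2\Gamma_\rho\delta+\rho^{-\alpha}\big),\qquad C=C(D,N,m,r,s).$$

Thus for compactly supported $C^m$ potentials the $L^\infty$ exponent improves from $m-2$ to $m$, which meets Mandache's bound.

For $0<\varepsilon\le1$ define the modulus of continuity
$$\Omega(E,\varepsilon)=\sup\{\|v_1-v_2\|_{L^s}: v_j\in\mathcal V,\ \delta\le\varepsilon\}.$$
Define $\Omega_{\mathbb R}$ in the same way using real potentials.

**Theorem 3 (sharpness).** Let $L=L(\varepsilon)$ and $0<\eta<1$.

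**(a)** For every fixed $E\in\mathbb R$, we have $\Omega_{\mathbb R}\asymp\Omega\asymp L^{-\alpha}$.

**(b)** We have $\Omega\asymp(\sqrt{|E|}+L)^{-\alpha}$ in each of the regions
$$\{E\ge0,\ \varepsilon\le(2+E)^{-m-4}\},\qquad \{E<0,\ L\ge(1+\eta)\,l\sqrt{|E|}\}.$$

**(c)** If $E<0$ and $L\le(1-\eta)\,2R\sqrt{|E|}$, then $\Omega_{\mathbb R}\asymp\Omega\asymp1$.

The constants depend on $D,N,m,r,s,\eta$, and only in (a) on $E$. One may replace $\delta$ by $\delta_*$ throughout when $E\le0$, and in (a) whenever $E$ is not a Dirichlet eigenvalue of $-\Delta$.

Part (a) with $r=1$, $s=\infty$ proves that $m-2$ is sharp in $W^{m,1}$. Parts (b) and (c) show that, at a fixed noise level, large negative energy does not improve stability and eventually destroys it. For a disc $l=2R$, so the transition occurs exactly at $L\sim l\sqrt{|E|}$.

**Method.** The upper bounds treat the error in the Born approximation as a small operator acting on $w$, and absorb it. This idea is familiar in higher dimensions [N, IN2]. At bounded energies in the plane, we use Bukhgeim's solutions with a *fixed* quadratic coefficient, chosen by a pigeonhole argument, and estimate them in a Wiener algebra. The real examples for Theorem 3(a) come from a nonlinear moment problem.

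## 2. An absorption lemma

For $\tau\ge1$ and $\gamma\ge0$, let $\omega(\beta)=\langle\beta/\tau\rangle^\gamma$. This weight is submultiplicative. Let $A_\omega$ consist of the functions
$$\mu(x)=\int e^{ix\cdot\beta}d\nu(\beta),\qquad \|\mu\|_\omega=\int\omega\,d|\nu|<\infty,$$
where $\nu$ is a complex measure, called the spectral measure of $\mu$. Then $A_\omega$ is a unital Banach algebra, $\|\mu\|_\infty\le\|\mu\|_\omega$, and $\widehat{f\mu}=\hat f*\nu$ for $f\in L^1$.

If $T_1,T_2$ are operators of norm at most $1/6$ on $A_\omega$, then $\mu_j=(I-T_j)^{-1}1$ satisfy
$$\|\mu_j-1\|_\omega\le\tfrac15,\qquad \|\mu_1\mu_2-1\|_\omega\le\tfrac12. \tag{4}$$

**Lemma 4.** Let $W\in L^1$. Suppose that for each $|\xi|\le\rho$ there is $a_\xi\in A_\omega$ with $\|a_\xi-1\|_\omega\le\frac12$ and $|\widehat{Wa_\xi}(\xi)|\le d$. Then
$$X:=\sup_{\mathbb R^2}\frac{|\hat W|}{\omega}\le 2d+\sup_{|\xi|>\rho}\frac{|\hat W(\xi)|}{\omega(\xi)}.$$

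*Proof.* Let $\nu_\xi$ be the spectral measure of $a_\xi-1$. For $|\xi|\le\rho$,
$$|\hat W(\xi)|\le d+\int|\hat W(\xi-\beta)|\,d|\nu_\xi|(\beta)\le d+\tfrac12X\omega(\xi).$$
Since $\omega\ge1$ and $X<\infty$, the claim follows. ∎

In Sections 3 and 4 we assume the hypotheses of Theorem 1. Fix $\chi\in C_c^\infty(B_{3l})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2l}$.

## 3. Linear phases

We use the following consequence of Hörmander's theorem on regular fundamental solutions [H, Theorem 10.2.1]. Every nonzero polynomial $P$ of degree at most two has a fundamental solution $\mathcal E$ of $P(-i\nabla)$ with
$$|\widehat{\chi\mathcal E}(\beta)|\le C_\chi\Big(\sum_J|\partial^JP(\beta)|^2\Big)^{-1/2}, \tag{5}$$
where $C_\chi$ is independent of $P$. Its use in inverse problems goes back to Isakov [Is].

**Lemma 5.** Let $\omega=\langle\cdot\rangle^\gamma$. There is $K=K(D,p,N)$ such that, if $|E|+|\xi|^2\ge K^2$ and $|\xi|\le\rho$, there are $\mu_1,\mu_2$ satisfying (4) and
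$$|\widehat{w\mu_1\mu_2}(\xi)|\le C\Gamma_\rho\delta. \tag{6}$$

*Proof.* Let $\zeta\in\mathbb C^2$ satisfy $\zeta\cdot\zeta=E$ and $|\zeta|\ge1$. Put
$$P(\beta)=|\beta|^2+2\zeta\cdot\beta=(\beta+\zeta)\cdot(\beta+\zeta)-E,\qquad g=\chi\mathcal E.$$
If $|\beta+\zeta|\le|\zeta|/2$, then $|\operatorname{Im}\zeta|\le|\zeta|/2$, so $E\ge|\zeta|^2/2$ and $|P(\beta)|\ge|\zeta|^2/4$. Otherwise $|\nabla P(\beta)|\ge|\zeta|$. Thus (5) gives
$$|\hat g|\le C/G,\qquad G(\beta)=|\zeta|+\big||\beta+\operatorname{Re}\zeta|^2-|\operatorname{Re}\zeta|^2\big|. \tag{7}$$

Polar coordinates about $-\operatorname{Re}\zeta$ give $\int G^{-a}\le C_a|\zeta|^{1-a}$ for $a>1$. Also $G\ge|\beta|^2/2$ for $|\beta|\ge4|\zeta|$, so $\langle\beta\rangle\le CG$ everywhere. Taking $a=(1-\gamma)p>1$ yields
$$\|\omega\hat g\|_p\le C|\zeta|^{\gamma-1/p'}.$$
By the Hölder and Hausdorff–Young inequalities, $T_j\mu=-g*(v_j\mu)$ has norm at most $CN|\zeta|^{\gamma-1/p'}$ on $A_\omega$. This is at most $1/6$ for large $|\zeta|$. With $\mu_j=(I-T_j)^{-1}1$, the function $u_j=e^{i\zeta\cdot x}\mu_j$ solves (1), because $\chi=1$ near $\overline D-\overline D$.

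Next, $|\beta||\hat g(\beta)|\le C\min(1,|\zeta|/|\beta|)$. The right side has $L^a$ norm at most $C|\zeta|$ when $1/a=1/2-1/p'$, since then $a>2$. Hence $\|\nabla\mu_j\|_2\le C|\zeta|$, and
$$\|u_j\|_{H^1(D)}\le C|\zeta|\sup_De^{-\operatorname{Im}\zeta\cdot x}.$$

Choose a unit vector $e\perp\xi$ and apply the construction to $v_1,v_2$ with, respectively,
$$\zeta_{1,2}=-\xi/2\pm\sqrt{E-|\xi|^2/4}\;e.$$
Then $|\zeta_j|^2\asymp|E|+|\xi|^2$ and $u_1u_2=e^{-ix\cdot\xi}\mu_1\mu_2$. The imaginary parts of $\zeta_1,\zeta_2$ are opposite and have length $\sqrt{(|\xi|^2/4-E)_+}$. So $\|u_1\|_{H^1}\|u_2\|_{H^1}\le C\Gamma_\rho$, which gives (6). ∎

For $|E|\ge K^2$, Lemmas 4 and 5 prove (2).

## 4. Bounded energies: a fixed quadratic phase

Assume $|E|<K^2$ and put $q_j=(v_j-E)1_D$. Then $\|q_j\|_p\le N'=N'(D,p,N)$.

Let $Q(x)=x_1^2-x_2^2$. The Fourier transform of $e^{\pm i\tau Q}$ has constant modulus $\pi/\tau$. Interpolation with Plancherel's theorem gives
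$$\|\widehat{e^{\pm i\tau Q}f}\|_b\le C\tau^{-(1-2/b)}\|\hat f\|_{b'},\qquad 2\le b\le\infty. \tag{8}$$

**Lemma 6.** For every $\eta>0$ there is $\tau$ with $1\le\tau\le C(D,p,N',\eta)$ such that $\|\widehat{e^{i\tau Q}q_j}\|_\infty\le\eta$ for both $j=1,2$.

*Proof.* Suppose that all of $\tau=J,2J,\dots,2J^2$ fail, where $J$ is a positive integer. Then one $q\in\{q_1,q_2\}$ fails at $J$ of these values, say $\tau_1,\dots,\tau_J$. So there are $\xi_k\in\mathbb R^2$ and $|c_k|=1$ such that
$$F=\sum_{k=1}^Jc_ke^{i\tau_kQ-i\xi_k\cdot x}\quad\text{satisfies}\quad\int qF>J\eta.$$
By (8) with $b=\infty$, each off-diagonal term of $\int\chi|F|^2$ is $O(1/J)$. Hence $\|F\|_{L^2(D)}^2\le CJ$. Since $|F|\le J$, we get $\|F\|_{L^{p'}(D)}\le CJ^{1-1/p'}$. Therefore $\eta\le CN'J^{-1/p'}$, which is false for large $J$. ∎

Write $z=x_1+ix_2$. Let $\mathcal C_1$ and $\mathcal C_2$ be convolution with $\chi(z)/(\pi\bar z)$ and $\chi(z/3)/(\pi z)$, respectively. If $f$ is supported in $\overline D$, then $h=\mathcal C_1f$ is supported in $B_{4l}$, and
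$$\partial h=f,\qquad\bar\partial\,\mathcal C_2h=h\qquad\text{in }D.$$
Both operators have Fourier symbols $O(\langle\beta\rangle^{-1})$. Indeed, each kernel is integrable, and its $\partial$ (respectively $\bar\partial$) derivative is a Dirac mass plus a test function.

Set $\sigma=1/(2p')$, so that $\gamma\le\sigma/2$. Since $\langle\cdot\rangle^{\sigma-1}\in L^{2/(1-2\sigma)}$, Hölder's inequality gives
$$\|\mathcal C_1f\|_{H^\sigma}\le C\|\hat f\|_{2p'}. \tag{9}$$

**Lemma 7.** Let $\phi=\tau Q-\xi\cdot x$ and $\omega=\langle\cdot/\tau\rangle^\gamma$. For $h$ supported in $B_{4l}$,
$$\|\mathcal C_2(e^{-i\phi}h)\|_\omega\le C\|h\|_{H^\sigma},$$
with $C$ independent of $\tau\ge1$ and $\xi\in\mathbb R^2$.

*Proof.* Put $F=\widehat{e^{-i\tau Q}h}$. We must bound $\int\omega(\beta)\langle\beta\rangle^{-1}|F(\beta-\xi)|\,d\beta$.

*The region $|\beta|\le\tau$.* Choose $b$ with $1-2/b=\sigma/2$. Since $\langle\cdot\rangle^{-\sigma}\in L^{4/\sigma}$, we have $\|\hat h\|_{b'}\le C\|h\|_{H^\sigma}$. So (8) gives $\|F\|_b\le C\tau^{-\sigma/2}\|h\|_{H^\sigma}$. On the other hand, $\|\omega\langle\cdot\rangle^{-1}\|_{L^{b'}(B_\tau)}\le C\tau^{\sigma/2}$. Hölder's inequality gives the required bound.

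*The region $|\beta|>\tau$.* Multiplication by $\chi(x/3)e^{-i\tau Q}$ has norm at most $1$ on $L^2$ and $C\tau$ on $H^1$, hence at most $C\tau^\sigma$ on $H^\sigma$. Therefore $\|\langle\cdot/\tau\rangle^\sigma F\|_2\le C\|h\|_{H^\sigma}$. After Cauchy–Schwarz and the substitution $\beta=\tau y$, it remains to note that
$$\int\langle y\rangle^{2\gamma-2}\langle y-\xi/\tau\rangle^{-2\sigma}dy\le2\int\langle y\rangle^{2\gamma-2-2\sigma}dy<\infty.\qquad∎$$

**Proof of Theorem 1.** Take $\tau$ from Lemma 6 and define
$$T_1\mu=\tfrac14\,\mathcal C_2\big(e^{-i\phi}\,\mathcal C_1(e^{i\phi}q_1\mu)\big).$$
Define $T_2$ using $q_2$ and the complex conjugates of the two kernels, keeping the same $\phi$. The same estimates apply to it.

Interpolating between Lemma 6 and the Hausdorff–Young inequality gives
$$\|\widehat{e^{i\phi}q_j\mu}\|_{2p'}\le\|\widehat{e^{i\tau Q}q_j}\|_{2p'}\|\mu\|_\omega\le C(\eta N')^{1/2}\|\mu\|_\omega.$$
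By (9) and Lemma 7, $\|T_j\|\le C(\eta N')^{1/2}$ on $A_\omega$, with $C$ independent of $\tau$ and $\xi$. Fix $\eta$ so that this is at most $1/6$. Then $\tau\le C(D,p,N)$, and $\mu_j=(I-T_j)^{-1}1$ satisfy (4) for **every** $\xi\in\mathbb R^2$. By (9) and the symbol bound for $\mathcal C_2$, also $\|\nabla\mu_j\|_2\le C$.

Let $\Theta(z)=\frac12(\tau z^2-(\xi_1-i\xi_2)z)$, so that $\Theta+\bar\Theta=\phi$. Put $u_1=e^{i\Theta}\mu_1$ and $u_2=e^{i\bar\Theta}\mu_2$. In $D$,
$$\Delta u_1=4e^{-i\bar\Theta}\partial(e^{i\phi}\bar\partial\mu_1)=q_1u_1,$$
and likewise $\Delta u_2=q_2u_2$. Since $\tau$ and $E$ are bounded, for $|\xi|\le\rho$ we have
$$\|u_1\|_{H^1(D)}\|u_2\|_{H^1(D)}\le C\rho^2e^{l\rho/2}\le C\Gamma_\rho.$$

Thus $W=e^{i\tau Q}w$ satisfies $|\widehat{W\mu_1\mu_2}(\xi)|\le C\Gamma_\rho\delta$, and Lemma 4 applies to $W$.

Multiplication by $\chi e^{\pm i\tau Q}$ convolves the Fourier transform with a function from a bounded subset of Schwartz space. It therefore preserves bounds of the form $|\hat f|\le A\langle\cdot\rangle^a$, $a\in\mathbb R$, up to a constant. Use this with $a=-m$ to bound $\hat W$ for $|\xi|>\rho$, and with $a=\gamma$ to return from $W$ to $w$. This proves (2) for $|E|<K^2$, and so for all $E$.

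For (3), integrate (2) with $\gamma=0$ over $B_\rho$, and use $|\hat w|\le M\langle\xi\rangle^{-m}$ outside. ∎

**Remark.** The choice $\rho=(\sqrt{|E|}+\kappa L(\delta))/(l+2)$ gives
$$\rho^2\Gamma_\rho\le Ce^{(l+3/2)\sqrt{|E|}}(3+\delta^{-1})^{\kappa/2},$$
so (3) contains the Hölder-logarithmic estimate of [S2]. Our solutions are continuous, and their sup norms obey the above bounds without the polynomial factor. So if the error is measured by $\|\Phi_1-\Phi_2\|_{L^\infty\to L^\infty}$, as in [S3], the factor $|E|+\rho^2$ can be dropped from $\Gamma_\rho$.

## 5. Proof of Theorem 2

Potentials in $\mathcal V$ satisfy $|\hat v|\le C\langle\xi\rangle^{-m}$ and are uniformly bounded. Take $p=4/3$ and $\gamma=1/16$, and write $F=|\hat w|$ and $d=\Gamma_\rho\delta$. Theorem 1 gives
$$F(\xi)\le C\langle\xi\rangle^\gamma(d+\rho^{-m-\gamma}). \tag{10}$$

Let $V=|\hat v_1|+|\hat v_2|$. Since $m\ge3$, we have $\int\langle\beta\rangle^\gamma V\le C$. In Lemma 5, (7) gives $|\hat g|\le C/|\xi|$. Expanding the two Neumann series, the spectral density of $\mu_1\mu_2-1$ is bounded by
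$$\sum_{k\ge1}(k+1)(C/|\xi|)^kV^{*k}.$$
Fix a large $K_0\ge\max(K,1)$. For $|\xi|\ge K_0$ this sum is at most $H/|\xi|$, where
$$H=\sum_{k\ge1}(k+1)C^kK_0^{1-k}V^{*k},\qquad\int\langle\beta\rangle^\gamma H\le C.$$
Hence (6) implies
$$F(\xi)\le Cd+|\xi|^{-1}(H*F)(\xi),\qquad K_0\le|\xi|\le\rho. \tag{11}$$

Let $S_\rho$ be the Fourier multiplier $\chi_0(\xi/\rho)$, where $\chi_0\in C_c^\infty(B_1)$ equals $1$ near $0$. Summing Bernstein's inequality over dyadic shells gives $\|w-S_\rho w\|_s\le C\rho^{-\alpha}$. It remains to estimate $\|S_\rho w\|_{L^s(D)}$.

*Case $r\le2$.* Inserting (10) into (11), and using (10) itself for $|\xi|<K_0$, gives
$$F\le Cd+C\langle\xi\rangle^{\gamma-1}\rho^{-m-\gamma}\quad\text{on }B_\rho.$$
So $\|F\|_{L^2(B_\rho)}\le C(\rho d+\rho^{-m})$. By Hölder's inequality for $s\le2$ and Bernstein's for $s\ge2$,
$$\|S_\rho w\|_{L^s(D)}\le C\rho^{(1-2/s)_+}(\rho d+\rho^{-m}).$$
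This suffices, since $(1-2/s)_+\le\min(1,\,2/r-2/s)$.

*Case $r\ge2$.* Now $\|w\|_{H^m}\le C$, so $F_>=F1_{\{|\xi|>\rho\}}$ satisfies $\|F_>\|_2\le C\rho^{-m}$. Let $K_1=\max(K_0,2\|H\|_1)$. Use (10) for $|\xi|<K_1$ and (11) on the rest of $B_\rho$:
$$\int_{B_\rho}F\le C(\rho^2d+\rho^{-m})+\frac12\int_{B_\rho}F+\int_{1\le|\xi|\le\rho}\frac{H*F_>}{|\xi|}\,d\xi .$$
By the Cauchy–Schwarz and Young inequalities, the part of the last integral with $|\xi|\ge\rho/2$ is at most $C\|F_>\|_2$. In the remaining part only $H1_{\{|\beta|\ge\rho/2\}}$ contributes, so that part is at most $C\sqrt{\log2\rho}\;\rho^{-\gamma}\|F_>\|_2$. Therefore
$$\|S_\rho w\|_\infty\le C\int_{B_\rho}F\le C(\rho^2d+\rho^{-m}).$$
This suffices, since $\alpha\le m$. ∎

## 6. Proof of Theorem 3

### 6.1. Upper bounds

We always have $\Omega\le C$. This gives the upper bound in (c), and covers any case in which a choice of $\rho$ below is less than $1$. Note that $e^{-L}\le\varepsilon\le4e^{-L}$.

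For (a), and for (b) with $E<0$, apply Theorem 2 with $\rho=cL$ and $c$ small. Then $\rho^2\Gamma_\rho\varepsilon\le CL^4e^{-c'L}\le CL^{-\alpha}$. In the second case, $L\asymp\sqrt{|E|}+L$.

For (b) with $E\ge0$, take $\rho=2\sqrt{E+(L/4l)^2}$. Then $\rho^2\Gamma_\rho\varepsilon\le C\rho^4\varepsilon^{3/4}$. This is at most $C\rho^{-\alpha}$, because
$$\rho^{m+4}\varepsilon^{3/4}\le C\big[(2+E)^{m+4}\varepsilon\big]^{1/2}\,L^{m+4}\varepsilon^{1/4}\le C.$$

### 6.2. A decay estimate and part (c)

The following is a weighted energy estimate of Agmon's type [Ag].

**Lemma 8.** Let $v\in L^\infty$, and let $u\in H^1(B_R)$ solve $(-\Delta+v-E)u=0$. Let $\Pi$ be the projection onto a set of angular modes $e^{ij\theta}$, all with $|j|\ge n\ge0$. Assume that $\Pi(vu)=\Pi(v\Pi u)$, that $\lambda>0$, and that $\lambda^2\le n^2/R^2-E+\inf\operatorname{Re}v$. Then, for $0<a<R$,
$$\|\Pi u\|_{L^2(B_a)}\le2e^{-\lambda(R-a)}\|u\|_{L^2(B_R)}.$$

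*Proof.* The function $U=\Pi u$ solves $(-\Delta-E)U+\Pi(vU)=0$. Let $\psi=\sinh\big(\lambda(R-\max(|x|,a))\big)$. Test with $\psi^2\bar U$ and take real parts:
$$\int|\nabla\psi|^2|U|^2=\int|\nabla(\psi U)|^2+\int(\operatorname{Re}v-E)\psi^2|U|^2\ge\lambda^2\int\psi^2|U|^2.$$
The last step uses the angular part of the gradient. Now $|\nabla\psi|^2=\lambda^2(1+\psi^2)1_{\{|x|>a\}}$. Hence $\cosh^2(\lambda(R-a))\|U\|^2_{L^2(B_a)}\le\|U\|^2_{L^2(B_R)}$. ∎

For (c), take $v_2=0$ and a fixed small nonzero $v_1\ge0$ in $C_c^\infty(B_{\eta R/2})$. Lemma 8 with $\Pi=I$ and $\lambda=\sqrt{|E|}$ gives
$$\delta\le4\|v_1\|_\infty e^{-(2-\eta)R\sqrt{|E|}}\le4\|v_1\|_\infty e^{-\eta R\sqrt{|E|}}\,\varepsilon. \tag{12}$$
This proves (c).

We shall also use Lemma 8 with $\|v\|_\infty\le1$, $n\ge2R\sqrt{1+|E|}$ and $\lambda=n/(2R)$. It then gives
$$\|\Pi u\|_{L^2(B_{R/2})}\le2e^{-n/4}\|u\|_{L^2(B_R)}. \tag{13}$$

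For the lower bounds in (a) and (b), we construct for each large integer $n\ge2R\sqrt{1+|E|}$ a potential $v$ such that the pair $(v_1,v_2)=(v,0)$ satisfies
$$v\in\mathcal V,\qquad\|v\|_s\ge cn^{-\alpha},\qquad\delta\le4e^{-n/4}. \tag{14}$$
Taking $n=\lceil C(\sqrt{|E|}+L)\rceil$ then gives the lower bounds.

Fix a nonzero $\vartheta\ge0$ in $C_c^\infty(2,3)$, and set $G_n(\theta)=n^{-1}\sum_j\vartheta(j/n)e^{ij\theta}$. Poisson summation gives
$$|G_n^{(k)}(\theta)|\le C_kn^k(1+n|\theta|)^{-2}\qquad(|\theta|\le\pi). \tag{15}$$
For large $n$, also $\operatorname{Re}G_n\ge c$ on $|\theta|\le1/(3n)$. Below, $c_0>0$ is a small constant independent of $n$.

### 6.3. Complex examples, uniformly in the energy

We use Mandache's device of a one-sided angular spectrum [M], but concentrate the potential near a point:
$$v(x)=c_0n^{2/r-m}\,\vartheta\big(n(|x|-R/4)\big)\,G_n(\theta).$$
For large $n$ it is supported in $B_{R/2}$. The bounds on $G_n$ give $\|v\|_{W^{m,r}}\le Cc_0$ and $\|v\|_s\ge cc_0n^{-\alpha}$.

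Let $\Pi$ project onto the modes $j\le-n$. All modes of $v$ exceed $2n$. Therefore $\Pi(vu)=\Pi(v\Pi u)$ and
$$\int v\,(I-\Pi)u_1\,(I-\Pi)u_2=0.$$
Applying (13) to $u_1$ and $u_2$ gives (14), with constants independent of $E$. This proves (b).

### 6.4. Real radial examples

Fix $E$, and choose $0<r_0\le R/2$ with $r_0^2(1+|E|)\le1/2$. We seek $v(x)=V(|x|^2/r_0^2)$, with $V$ real, continuous, zero on $[1,\infty)$, and $|V|\le1$.

**Step 1: reduction to a moment problem.** Put $t=|x|^2/r_0^2$ and $q=r_0^2(V-E)/4$, so that $|q|\le1/8$. For $j\ge0$, the modes $\pm j$ of a solution in $B_{r_0}$ are multiples of $|x|^je^{\pm ij\theta}\varphi_j^V(t)$. Here $\varphi_j^V$ is the regular solution of
$$t\varphi''+(j+1)\varphi'=q\varphi,\qquad\varphi(0)=1.$$
Write $\varphi_j^0$ for the case $V=0$. Suppose that
$$\int_0^1V(t)\,t^j\varphi_j^V(t)\varphi_j^0(t)\,dt=0\qquad(0\le j\le n). \tag{16}$$
Then $\int vu_1u_2=\int v\,\Pi u_1\,\Pi u_2$, where $\Pi$ projects onto $|j|>n$. Since $v$ is radial, (13) applies and gives $\delta\le4e^{-n/4}$.

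**Step 2: a transmutation operator.** The regular solution satisfies
$$\varphi(t)=1+\int_0^1\sigma^j\int_0^tq(\sigma t')\varphi(\sigma t')\,dt'\,d\sigma .$$
The $k$-th term of the iteration is the integral over $[0,1]^k$ of $(\sigma_1\cdots\sigma_k)^j$ times a function that is independent of $j$ and bounded by $(t/8)^k$. Multiplying the series for $\varphi_j^V$ and $\varphi_j^0$, we get
$$t^j\varphi_j^V\varphi_j^0=t^j+\mathcal K_V(t^j),\qquad\mathcal K_Vf(t)=\sum_{k\ge1}\int_{[0,1]^k}c_k(t,\sigma)f(t\sigma_1\cdots\sigma_k)\,d\sigma,$$
where the $c_k$ are real, independent of $j$, and satisfy $|c_k|\le(k+1)(t/8)^k$.

Cauchy–Schwarz in $\sigma_1$ gives
$$\int_{[0,1]^k}|f(t\sigma_1\cdots\sigma_k)|\,d\sigma\le2^{k-1}t^{-1/2}\|f\|_{L^2(0,t)}.$$
Moreover $\sum_{k\ge1}(k+1)8^{-k}2^{k-1}=7/18$. Let $h(t)=(1-t)^{m+2}$. Since $h$ is decreasing,
$$h(t)|\mathcal K_Vf(t)|\le\tfrac12\|hf\|_{L^2(0,1)}\qquad(0<t<1). \tag{17}$$

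**Step 3: a peak with vanishing moments.** For $|y|\le1$ let
$$f_n(y)=(1-y^2)^{m+1/2}\operatorname{Re}G_n(2\arcsin y),$$
and extend it by zero. With $y=\sin\theta$, each $y$-derivative costs at most two powers of $\cos\theta$. So $f_n\in C^m(\mathbb R)$, and (15) gives $|f_n^{(k)}(y)|\le Cn^k(1+n|y|)^{-2}$ for $k\le m$.

For $n\ge m+1$ and $0\le k\le2n$,
$$\int f_n(y)y^k\,dy=\int_{-\pi/2}^{\pi/2}\cos^{2m+2}\theta\,\sin^k\theta\,\operatorname{Re}G_n(2\theta)\,d\theta=0.$$
For odd $k$ this follows from parity. For even $k$, the factor $\cos^{2m+2}\theta\sin^k\theta$ is a trigonometric polynomial in $2\theta$ of degree at most $2n$, while all frequencies of $G_n$ exceed $2n$.

For $y\in\mathbb R^2$, let $V_0(|y|^2)$ be the average over rotations of $c_0n^{2/r-m}f_n(2y_1)f_n(2y_2)$. Then $V_0$ is supported in $[0,\frac12]$, and $\int_0^1V_0t^j\,dt=0$ for $0\le j\le n$. Furthermore,
$$\|V_0(|y|^2)\|_{W^{m,r}}\le Cc_0,\qquad V_0(|y|^2)\ge cc_0n^{2/r-m}\quad\text{for }|y|\le c/n, \tag{18}$$
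and
$$a:=\|V_0/h\|_{L^1(0,1)}\le Cc_0n^{2/r-m-2}.$$

**Step 4: admissible corrections.** Let $\mathcal P$ be the space of real polynomials of degree at most $n$, with inner product $\langle P,f\rangle=\int_0^1h^2Pf$. For $\|P\|\le a$, let $Z(y)=(h^2P)(|y|^2)$ in the unit disc, extended by zero. We claim that
$$\|Z\|_{W^{m,r}}\le Cc_0,\qquad\|Z\|_\infty\le Cc_0n^{2/r-m-1}. \tag{19}$$

Put $b=1-|y|^2$, and let $U$ be a polynomial of degree $k$ in $y$. Legendre's equation gives the one-variable inequality $\int_{-c}^c(c^2-x^2)|f'|^2\le k(k+1)\int_{-c}^c|f|^2$ for polynomials of degree at most $k$. Applying it on chords gives
$$\|b\,\partial_iU\|_{L^2(B_1)}\le(k+1)\|U\|_{L^2(B_1)}.$$
Consequently $\partial_i(b^jU)=b^{j-1}\tilde U$, with $\deg\tilde U\le k+1$ and $\|\tilde U\|_{L^2(B_1)}\le(2j+k+1)\|U\|_{L^2(B_1)}$.

Now $Z=b^{m+2}U$, where $U=(hP)(|y|^2)$ has degree $O(n)$ and $\|U\|_{L^2(B_1)}\le\sqrt\pi\,a$. Iterating gives
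$$\|Z\|_{H^k(\mathbb R^2)}\le Cn^ka\qquad(k\le m+2).$$
The inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2}$ then gives $\|Z\|_{W^{k,\infty}}\le Cn^{k+1}a$ for $k\le m$. The first bound in (19) follows from the $H^m$ estimate if $r\le2$, and from the $W^{m,\infty}$ estimate if $r\ge2$. The second is the case $k=0$.

Take $c_0$ small and $n$ large. By (18) and (19), every $V=V_0+h^2P$ with $\|P\|\le a$ satisfies $|V|\le1$. It defines a real $v\in\mathcal V$, compactly supported in $D$, with $\|v\|_s\ge c_En^{-\alpha}$.

**Step 5: the fixed point.** For such $P$ and $V$, define $\Psi(P)\in\mathcal P$ by
$$\langle\Psi(P),f\rangle=-\int_0^1V\,\mathcal K_Vf\,dt\qquad(f\in\mathcal P).$$
The map $\Psi$ is continuous, because each $\varphi_j^V$ depends continuously on $V$. By (17),
$$\|\Psi(P)\|\le\tfrac12\|V/h\|_{L^1}\le\tfrac12(a+\|P\|)\le a.$$
Brouwer's theorem gives a fixed point $P$. Since the moments of $V_0$ vanish, the corresponding $V$ satisfies
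$$\int_0^1Vf=\langle P,f\rangle=-\int_0^1V\mathcal K_Vf\qquad(f\in\mathcal P).$$
Taking $f=t^j$ gives (16). This proves (14) with a real radial potential, and hence (a).

### 6.5. The Dirichlet-to-Neumann norm

In all the examples, $\|v_j\|_\infty$ can be taken below any fixed constant. For $E\le0$, the Dirichlet forms are then uniformly coercive on $H_0^1(D)$ with respect to $\|\nabla u\|_2^2+(1+|E|)\|u\|_2^2$. So the maps $\Phi_j$ exist, and solutions satisfy
$$\|u_j\|_{H^1(D)}\le C(1+|E|)^{1/2}\|u_j\|_{H^{1/2}(\partial D)}.$$
Thus $\delta_*\le C(1+|E|)\delta$. The extra factor is absorbed by the exponentials in (12) and (14).

For fixed $E>0$ outside the Dirichlet spectrum of $-\Delta$, a Neumann series gives $\delta_*\le C_E\delta$ for small potentials. Together with $\delta\le C_D\delta_*$, this proves the last assertion of Theorem 3. ∎

## References

- [Ag] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
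- [A] G. Alessandrini, Stable determination of conductivity by boundary measurements, *Appl. Anal.* 27 (1988).
- [BIY] E. Blåsten, O. Yu. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, arXiv:1504.02207.
- [B] A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).
- [CW] C. I. Cârstea, J.-N. Wang, Uniqueness for the inverse Schrödinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.
- [F] A. Feizmohammadi, The planar Calderón problem for $L^p$ potentials, arXiv:2609.28047.
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.
- [I1] M. Isaev, Exponential instability in the Gel'fand inverse problem on the energy intervals, arXiv:1012.2193.
- [I2] M. Isaev, Instability in the Gel'fand inverse problem at high energies, arXiv:1206.2328.
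- [IN1] M. Isaev, R. G. Novikov, Stability estimates for determination of potential from the impedance boundary map, arXiv:1112.3728.
- [IN2] M. Isaev, R. G. Novikov, Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem, arXiv:1404.0342.
- [Is] V. Isakov, Completeness of products of solutions and some inverse problems for PDE, *J. Differential Equations* 92 (1991).
- [KUW] P.-Z. Kow, G. Uhlmann, J.-N. Wang, Optimality of increasing stability for an inverse boundary value problem, arXiv:2102.11532.
- [M] N. Mandache, Exponential instability in an inverse problem for the Schrödinger equation, *Inverse Problems* 17 (2001).
- [N] R. G. Novikov, New global stability estimates for the Gel'fand–Calderón inverse problem, *Inverse Problems* 27 (2011).
- [NS] R. G. Novikov, M. Santacesaria, A global stability estimate for the Gel'fand–Calderón inverse problem in two dimensions, arXiv:1008.4888.
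- [S1] M. Santacesaria, New global stability estimates for the Calderón problem in two dimensions, arXiv:1110.0335.
- [S2] M. Santacesaria, Stability estimates for an inverse problem for the Schrödinger equation at negative energy in two dimensions, arXiv:1204.4610.
- [S3] M. Santacesaria, A Hölder-logarithmic stability estimate for an inverse problem in two dimensions, arXiv:1306.0763.
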